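# An elementary proof of the Haiden–Wu theorems on Bondal's quiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haiden and Wu showed that the Jordan–Hölder property fails for polarizable semiorthogonal decompositions, and that the orthogonal of Bondal's exceptional object has no stability condition. Their proofs rest on the theory of Fukaya categories of surfaces and on silting theory. We prove both theorems, over any field and for all the gradings they treat, by linear algebra on $\mathbb P^1$.

## 1. Introduction

Fix a field $k$. Let $\Lambda$ be the path algebra of Bondal's quiver with relations [Ku]:

$$1\ \underset{b_1}{\overset{a_1}{\rightrightarrows}}\ 2\ \underset{b_2}{\overset{a_2}{\rightrightarrows}}\ 3,\qquad a_2b_1=b_2a_1=0 .$$

The arrows have arbitrary integer degrees. The grading is *standard* if $|a_1|=|b_1|$ and $|a_2|=|b_2|$. In that case we shift the projectives so that all degrees are zero.

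Let $\mathcal D=\operatorname{Perf}\Lambda$. The indecomposable projectives $\Lambda_3,\Lambda_2,\Lambda_1$ form a full exceptional collection. Let $P$ be the representation $k\rightrightarrows k\rightrightarrows k$ with $a_i=1$ and $b_i=0$, and put $\mathcal C=P^\perp$.

A semiorthogonal decomposition is *polarizable* if every component has a stability condition. It is *maximal* if no component decomposes further.

**Theorem A** ([HW, Theorem 1.1]). *For the standard grading, $\mathcal C$ has no stability condition.*

**Theorem B** ([HW, Theorem 1.4]). *For every other grading, $\mathcal C$ has a stability condition with the support property, no exceptional object, and no nontrivial semiorthogonal decomposition. Hence*

$$\mathcal D=\langle \Lambda_3,\Lambda_2,\Lambda_1\rangle=\langle\mathcal C,P\rangle$$

*are maximal polarizable decompositions of different lengths.*

### Previous proofs

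The only proofs I know are those of Haiden and Wu, who identify $\mathcal C$ and $\mathcal D$ with Fukaya categories of a one-holed torus. For Theorem A they combine five results (see [HW, §4]):

- the non-existence of silting objects in $\mathcal C$, due to Chang–Jin–Schroll;
- the Koenig–Yang correspondence [KY];
- the criterion of Broomhead et al. for a gap in the set of phases;
- Collins–Polishchuk gluing of stability conditions;
- Takeda's theorem that a generic stability condition on $\mathcal D$ has a gap [Ta].

They note that a lemma behind the last result has an incomplete proof, and sketch a replacement due to Takeda. For Theorem B they use [KY], the existence theorem for silting objects of Jin–Schroll–Wang [JSW], and the classification of semiorthogonal decompositions for gentle algebras by Kopřiva–Šťovíček [KS].

For the standard grading, Sung [Su] had earlier excluded Serre-invariant stability conditions on $\mathcal C$. Kuznetsov–Liu–Perry [KLP] have since shown that $\mathcal C$ does have a bounded t-structure.

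### What is new

The proofs below use none of these results. They involve no surfaces, no classification of indecomposable objects of $\mathcal C$, no silting theory, and no gluing or deformation of stability conditions. The background consists of coherent sheaves on $\mathbb P^1$, the first properties of stability conditions [Br], and the formalism of admissible subcategories [BK].

Theorem A comes from examining one stable factor of one object. The proof needs only that each category $\mathcal P(\phi)$ has finite length, which follows from the support property and also from local finiteness. The stability condition in Theorem B is written down from two line bundles.

Some ingredients have antecedents. The object $E$ and the mutation in §2 were studied in [Su]. Lemma 5 is a form of Sung's formula for the Serre functor, in the spirit of relative Calabi–Yau structures [BrD]. Describing objects by gluing data on a curve follows [BuD]; see also [AK]. Excluding a phantom by projecting a test object into it is an idea of Pirozhkov [Pi]. We prove what we need of these.

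**Notation.** Put $\operatorname{Hom}^*(X,Y)=\bigoplus_i\operatorname{Hom}(X,Y[i])$. A complex of vector spaces is identified with its cohomology, $\dim$ is total dimension, and $^\vee$ is the linear dual.

## 2. The category $\mathcal C$

### Two functors, an object and an equivalence

Let $P'$ be obtained from $P$ by exchanging the letters $a$ and $b$. For $X\in\mathcal D$ define total complexes, with $X_3$ unshifted:

$$FX=[X_1\xrightarrow{a_1}X_2\xrightarrow{b_2}X_3],\qquad F'X=[X_1\xrightarrow{b_1}X_2\xrightarrow{a_2}X_3].$$

Up to shifts of the terms, $P$ has projective resolution $\Lambda_3\xrightarrow{a_2}\Lambda_2\xrightarrow{b_1}\Lambda_1$ and injective resolution $I_3\xrightarrow{b_2}I_2\xrightarrow{a_1}I_1$. Thus $\operatorname{Hom}^*(X,P)=(FX)^\vee$, and $\operatorname{Hom}^*(P,X)$ is a fixed shift of $F'X$. The same holds with primed and unprimed letters exchanged.

Both $F$ and $F'$ take $P$ and $P'$ to one-dimensional spaces. So $P$ and $P'$ are exceptional, and

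$$\mathcal C=P^\perp=\ker F'={}^\perp P'.$$

Let $E$ be the fibre of the nonzero map $P\to P'[j]$, which is unique up to scalar. Then $E\in\mathcal C$ and

$$\operatorname{Hom}^*(X,E)=(FX)^\vee\qquad(X\in\mathcal C).\tag{1}$$

For the standard grading $j=2$, so $[E]=[P]-[P']=0$ in $K_0$.

The mutation

$$X\longmapsto\operatorname{cone}\big(\mathrm{ev}\colon\operatorname{Hom}^*(P',X)\otimes P'\to X\big)$$

is an equivalence ${}^\perp P'\to P'^\perp$. Follow it by the exchange of $a$ and $b$. This gives an equivalence $\Phi$ from $\mathcal C$ to the category $\mathcal C$ of the exchanged grading. Iterating, we get equivalences $\Phi^n$ for $n\in\mathbb Z$. The mutation kills $P'$ and sends $P$ to the cone of the nonzero map from a shift of $P'$. Hence $\Phi$ takes $E$ to a shift of the corresponding object $E$.

The Euler form $\chi$ is unimodular on $K_0(\mathcal D)=\mathbb Z^3$, and it is block triangular for every semiorthogonal decomposition. So it is unimodular on $K_0$ of every component.

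### Restriction to $\mathbb P^1$

For $X\in\mathcal D$, let $G=G(X)$ be the Kronecker representation $X_1\rightrightarrows X_2$. Let $G_0$ and $G_\infty$ be the cones of $a_1$ and $b_1$. By the relations, $b_2$ and $a_2$ give maps

$$\beta_0\colon G_0\to X_3,\qquad \beta_\infty\colon G_\infty\to X_3 .$$

We shift $G_0$ and $G_\infty$ so that these maps have degree zero. Their cones are $FX$ and $F'X$. So for $X\in\mathcal C$ we can put

$$B=\beta_\infty^{-1}\beta_0\colon G_0\to G_\infty,\qquad\text{and then}\qquad FX=(\ker B)[1]\oplus\operatorname{coker}B .$$

**Lemma 1.** *Let $X,Y\in\mathcal C$ have pairs $(G,B)$ and $(G',B')$. Define*

$$\rho\colon\operatorname{Hom}^*(G,G')\to\operatorname{Hom}^*(G_0,G'_\infty),\qquad \rho(f)=f_\infty B-B'f_0 .$$

*Restriction to the Kronecker quiver gives an exact sequence*

$$0\to(\operatorname{coker}\rho)[-1]\to\operatorname{Hom}^*(X,Y)\to\ker\rho\to0 .$$

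*Every pair $(G,B)$ comes from an object of $\mathcal C$, unique up to isomorphism.*

*Proof.* For a projective representation $X$ and any representation $Y$, the sequence

$$0\to\operatorname{Hom}(X,Y)\to\operatorname{Hom}(G,G')\oplus\operatorname{Hom}(X_3,Y_3)\to\operatorname{Hom}(G_0\oplus G_\infty,Y_3)\to0$$

is exact. Left exactness is the definition of a morphism, and the last map is onto because $G_0\oplus G_\infty\to X_3$ is injective. Since $G$ is also projective, resolving an arbitrary $X$ gives a long exact sequence. For $X,Y\in\mathcal C$ the maps $\beta_\infty$ are invertible. So $\operatorname{Hom}^*(X_3,Y_3)$ cancels against $\operatorname{Hom}^*(G_\infty,Y_3)$, leaving $\rho$.

To realize a pair, resolve $G$ by projectives and take $X_3=G_\infty$, $\beta_\infty=1$, $\beta_0=B$. An isomorphism of pairs lifts to a morphism, which is invertible at all three vertices. ∎

For the standard grading, the derived category of the Kronecker quiver is $D^b(\mathbb P^1)$, with $\mathcal O=(0\rightrightarrows k)$ and $\mathcal O(1)=(k\rightrightarrows k^2)$. The spaces $G_0$ and $G_\infty$ are the derived fibres at $0$ and $\infty$, and

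$$G(P')=\mathcal O_0,\qquad G(P)=\mathcal O_\infty .$$

We may use this language for every grading. Indeed, the Kronecker algebra is hereditary, so $G$ is isomorphic to its cohomology, a graded module. Its $\operatorname{Hom}^*$ spaces and fibres are those of the underlying ungraded module, with degrees changed. If $|a_1|\ne|b_1|$, graded modules are representations of zigzag quivers of type $A$. The indecomposables are then the shifts of the $\mathcal O(n)$ and of the indecomposable torsion sheaves at $0$ and $\infty$; no other torsion occurs.

Write $G=V\oplus H$, where $V$ is a sum of $r$ shifted line bundles and $H$ is a sum of shifted indecomposable torsion sheaves. Let $H$ have total degree $\ell$, with $t$ summands at $0$ and $s$ summands at $\infty$. Shifts are ignored whenever we speak of the rank, degree, $\operatorname{Hom}$ or $\operatorname{Ext}^1$ of these sheaves. Then

$$G_0=T\oplus V_0\oplus T',\qquad G_\infty=S\oplus V_\infty\oplus S' .$$

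Here $T$ and $T'$ are $\operatorname{Tor}_0$ and $\operatorname{Tor}_1$ of $H$ at $0$, each of dimension $t$. The spaces $S$ and $S'$ are their analogues at $\infty$, each of dimension $s$.

The algebra $\operatorname{End}^*(G)$ acts on both fibres by block upper triangular matrices, and $\operatorname{Ext}^1(V,V)$ acts by zero. Every pair of strictly block upper triangular matrices comes from an element of its radical: use $\operatorname{Hom}(V,H)$, $\operatorname{Ext}^1(H,V)$ and $\operatorname{Ext}^1(H,H)$.

### A dimension count

Call a nonzero $X\in\mathcal C$ an *arc* if $\dim\operatorname{End}^*X=\dim FX$. The name is suggested by the surface model. By (1), $E$ is an arc.

**Lemma 2.** *For every $X\in\mathcal C$, the number $\dim\operatorname{End}^*X$ is even. In particular, $\mathcal C$ has no exceptional object. If $X$ is an arc, then:*

- *$\dim\operatorname{End}^*X=\dim FX=2$, and $X$ is indecomposable;*
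- *$H$ is a sum of shifts of $\mathcal O_0$ and $\mathcal O_\infty$;*
- *$\operatorname{coker}\rho=\operatorname{Hom}^*(\ker B,\operatorname{coker}B)$.*

*Proof.* By Riemann–Roch, the source of $\rho$ has dimension

$$r^2+2\dim\operatorname{Ext}^1(V,V)+2r\ell+2\dim\operatorname{End}H .$$

Its target has dimension $(r+2t)(r+2s)$. Lemma 1 therefore gives

$$\dim\operatorname{End}^*X=2(t-s)^2+2\dim\operatorname{coker}\rho+2\delta,\tag{2}$$

where

$$\delta=\dim\operatorname{Ext}^1(V,V)+r(\ell-t-s)+(\dim\operatorname{End}H-t^2-s^2).$$

All three terms of $\delta$ are nonnegative. They all vanish exactly when $\operatorname{Ext}^1(V,V)=0$ and $H$ is a sum of shifts of $\mathcal O_0$ and $\mathcal O_\infty$.

Put $p=\dim\ker B$ and $q=\dim\operatorname{coker}B$. Then $p-q=2(t-s)$, so $\dim FX=p+q$ is even. Also $\operatorname{coker}\rho$ surjects onto $\operatorname{Hom}^*(\ker B,\operatorname{coker}B)$. Hence

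$$\dim\operatorname{End}^*X\ \ge\ \tfrac12(p-q)^2+2pq\ =\ \tfrac12(\dim FX)^2 .$$

For an arc this forces $\dim FX=2$ and equality throughout. A nonzero proper summand of $X$ would have one-dimensional $\operatorname{End}^*$, which (2) forbids. ∎

## 3. Untwisting an arc

**Proposition 3.** *Let $X$ be an arc that is not a shift of $E$. Then for some $n$, the object $G(\Phi^nX)$ either has no torsion or is a shift of $\mathcal O_0$.*

*Proof.* Every arc has the following property.

> (★) Let $W\subset G_0$ and $W'\subset G_\infty$ be invariant under $\operatorname{End}^*(G)$. Let $0\ne x\in W$ satisfy $Bx\in W'$, and let $\eta\neq0$ be a functional on $G_\infty$ killing $W'+BW$. Then $Bx=0$ and $\eta B=0$.

Indeed, the functional $\psi\mapsto\eta(\psi x)$ kills every $f_\infty B-Bf_0$. By Lemma 2, $x\otimes\eta$ therefore lies in $\ker B\otimes(\operatorname{coker}B)^\vee$.

Taking $W=T\oplus V_0$ and $W'=0$, we obtain:

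$$\text{if } t>0 \text{ and } \ker B\ne0,\text{ then } \ker B\not\subset T\oplus V_0.\tag{3}$$

For otherwise $BW\ne\operatorname{im}B$, and we could choose $\eta$ killing $BW$ with $\eta B\neq0$.

**Step 1: reduction to $t=s$.** Since $G(P')=\mathcal O_0$, the definition of $\Phi$ gives

$$G_0(\Phi X)=G_\infty(X),\qquad G_\infty(\Phi X)=\operatorname{cone}(\mathrm{ev}_0),$$

where $\mathrm{ev}_0$ maps a four-dimensional space to $G_0(X)$.

Replace $X$ by one of the $\Phi^nX$ with $\dim G_\infty$ minimal. The first formula, applied to $\Phi^{-1}X$, shows that $t\ge s$. As $\dim FX=2$, either $t=s$, or else $t=s+1$ and $B$ is surjective with two-dimensional kernel. Suppose the latter, and let $I$ be the image of $\mathrm{ev}_0$.

The map $F(\mathrm{ev})$ is invertible, because $F$ is a shift of $\operatorname{Hom}^*(P',-)$. The natural map $FX[-1]\to G_0$ has image $\ker B$, so $I\supset\ker B$. Moreover,

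$$\dim G_\infty(\Phi X)=4+\dim G_0-2\dim I=\dim G_\infty+6-2\dim I .$$

By minimality, $\dim I\le3$. If $\dim I=3$, then $\Phi X$ has $t=s$, and we replace $X$ by $\Phi X$.

Otherwise $I=\ker B$. By (3), some component $i\colon\mathcal O_0[j]\to G$ of $G(\mathrm{ev})$ has $\operatorname{im}i_0\not\subset T\oplus V_0$. So $i$ has an invertible component onto a summand $\mathcal O_0[j]$, and is split injective. A projector $f$ onto its image satisfies $f_\infty=0$ and $Bf_0=0$. Thus $f\in\ker\rho=\operatorname{End}^*X$. Since $X$ is indecomposable, $G=\mathcal O_0[j]$, as required.

**Step 2: the case $t=s$.** If $t=0$, there is no torsion. We suppose $t>0$ and show that $X$ is a shift of $E$.

Now $\ker B$, $\operatorname{coker}B$ and $\operatorname{coker}\rho$ are lines, so $\ker\rho$ consists of the scalars. By (3), $B$ is injective on $T\oplus V_0$. It follows from (★) that the two square corners of $B$,

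$$T\to G_\infty/(S\oplus V_\infty)\qquad\text{and}\qquad T\oplus V_0\to G_\infty/S,$$

are invertible. Block Gaussian elimination therefore makes $B$ block antidiagonal, with blocks

$$T\xrightarrow{\sim}S',\qquad V_0\xrightarrow{\sim}V_\infty,\qquad T'\to S .$$

The row and column operations are unipotent, upper triangular and of degree zero, so they come from an automorphism of $G$. The projector onto $V$ now lies in $\ker\rho$. Hence $V=0$.

Use the first block to identify $T,T',S,S'$ up to shift. The last block becomes an endomorphism $\nu$ of $T$ of corank one. The rank-one map

$$T\to T/\nu T\cong\ker\nu\subset T$$

composes to zero with $\nu$ on both sides. Acting by it on the multiplicity spaces of $\mathcal O_0$ and $\mathcal O_\infty$, with a suitable relative sign, gives an element of $\ker\rho$. This element is a scalar, so $t=1$ and $\nu=0$.

Thus $G=\mathcal O_0[i]\oplus\mathcal O_\infty[j]$, and the only nonzero entry of $B$ is $T\to S'$. This entry has degree zero, which determines $i-j$, and it can be rescaled to $1$. So there is at most one arc with $t=s>0$, up to shift. The object $E$ is such an arc. ∎

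**Corollary 4.** *For the standard grading, an arc $X$ with $[X]\neq0$ has $\operatorname{Hom}^1(X,X)\ne0$.*

*Proof.* Since $[E]=0$, we may assume that $G=\mathcal O_0[j]$ or $G=V$. In the first case $\operatorname{End}^*X=\operatorname{End}^*\mathcal O_0=k\oplus k[-1]$.

In the second case $V_0\cong V_\infty$ as graded spaces, so the lines $\ker B$ and $\operatorname{coker}B$ lie in the same degree. Then $\operatorname{coker}\rho$ is a line in degree zero, and Lemma 1 applies. ∎

## 4. Proof of Theorem A

In this section all arrows have degree zero.

**Lemma 5.** *For $X,Y\in\mathcal C$ there is a long exact sequence*

$$\cdots\to\operatorname{Hom}^{1-i}(Y,X)^\vee\to\operatorname{Hom}^i(X,Y)\to\operatorname{Hom}^i(FX,FY)\to\operatorname{Hom}^{-i}(Y,X)^\vee\to\cdots$$

*Proof.* For projective modules $X,Y$ consider the natural sequence

$$0\to\operatorname{Hom}(X,Y)\to\operatorname{Hom}(FX,FY)\oplus\operatorname{Hom}(F'X,F'Y)\to\operatorname{Hom}(Y,X)^\vee\to0 .$$

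The last map sends $(u,u')$ to the functional $g\mapsto\operatorname{tr}(Fg\circ u)-\operatorname{tr}(F'g\circ u')$.

It suffices to check exactness for $X=Y=\Lambda$. The first map is injective because $P\oplus P'$ is faithful. The second is its transpose, up to a sign on one summand, so it is surjective. The composite vanishes because $P$ and $P'$ have the same composition factors. The dimensions are $9$, $18$ and $9$, so the sequence is exact.

Now apply it to bounded complexes of projectives and take cohomology. On $\mathcal C$, the terms involving $F'$ vanish. ∎

Suppose that $(Z,\mathcal P)$ is a stability condition on $\mathcal C$. Write $h^i(X)=\dim H^i(FX)$.

**Step 1. If $X$ is stable and $FX\ne0$, then $FX$ consists of two lines in adjacent degrees.**

Let $n$ be the dimension of the division algebra $\operatorname{End}X$. Every nonzero $h^i(X)$ is at least $n$. At least two are nonzero, since $FX$ has the same Euler characteristic as $F'X=0$. By Lemma 5,

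$$2n^2\le\dim\operatorname{End}^0(FX)\le2n .$$

So $n=1$, and $FX$ consists of two lines whose degrees differ by some $d\ge1$. Also $\operatorname{End}^0(FX)\to(\operatorname{End}X)^\vee$ is onto.

Since $X$ has no negative self-extensions, Lemma 5 now gives $\operatorname{End}^iX\cong\operatorname{End}^i(FX)$ for all $i\ge1$. Thus $\operatorname{End}^*X=k\oplus k[-d]$, and $X$ is an arc. As $Z(X)\ne0$, Corollary 4 gives $d=1$.

**Step 2. The first stable factor of $E$ has class zero.**

Let $X$ be a stable subobject of the first Harder–Narasimhan factor of $E$, and let $\phi$ be its phase. Both $E$ and the cone of $X\to E$ have all phases at most $\phi$. So for every stable $Y$ with phase in $(\phi-1,\phi]$, we have $\operatorname{Hom}^{<0}(Y,E)=0$, and $\operatorname{Hom}(Y,X)\to\operatorname{Hom}(Y,E)$ is injective. By (1),

$$h^i(Y)=0\ \text{ for } i>0,\qquad \dim\operatorname{Hom}(Y,X)\le h^0(Y).\tag{4}$$

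Taking $Y=X$ and using Step 1, we see that $FX$ lies in degrees $-1$ and $0$.

Now let $Y\not\cong X$. Then $\operatorname{Hom}^{\le0}(X,Y)=0$. By Lemma 5, $\operatorname{Hom}(Y,X)$ surjects onto $\operatorname{Hom}^0(FY,FX)$, which has dimension $h^0(Y)+h^{-1}(Y)$. So (4) forces $h^{-1}(Y)=0$. Since also $h^1(Y)=0$, Step 1 gives $h^0(Y)=0$.

Hence $FY$ lies in degrees at most $-2$, and $\operatorname{Hom}^{\le0}(Y,X)=0$ by (4) and the phase inequalities. For $i\ge1$, both neighbours of $\operatorname{Hom}^i(X,Y)$ in Lemma 5 therefore vanish. Thus $\operatorname{Hom}^*(X,Y)=0$.

By Step 1 we also have $\chi(X,X)=0$. The stable objects with phases in $(\phi-1,\phi]$ generate $K_0(\mathcal C)$, so $\chi(X,-)=0$. By unimodularity $[X]=0$, which contradicts $Z(X)\ne0$. ∎

## 5. Proof of Theorem B

Linear duality reverses the quiver, exchanges the two pairs of arrows, and takes $P^\perp$ to ${}^\perp P\simeq P^\perp$. The assertions are unchanged on passing to the opposite category. So we may assume that $|a_1|\ne|b_1|$. Lemma 2 has already excluded exceptional objects.

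### A stability condition

The two fibres of $\mathcal O(n)$ are lines. The zigzag basis of this Kronecker module shows that their degrees differ by

$$w_n:=\deg\mathcal O(n)_\infty-\deg\mathcal O(n)_0=|a_2|-|b_2|+n(|a_1|-|b_1|).$$

Choose $n$ so that $w=w_n$ and $w'=w_{n+1}$ are both positive. Let $X$ and $Y$ be the objects with pairs $(\mathcal O(n),0)$ and $(\mathcal O(n+1),0)$. Shift them so that their fibres at $(0,\infty)$ lie in degrees $(0,w)$ and $(w,w+w')$ respectively.

The space $\operatorname{Hom}^*(\mathcal O(n),\mathcal O(n+1))$ has a homogeneous basis of two maps, one vanishing only at $\infty$ and the other only at $0$. After the shifts, their degrees are therefore $w$ and $w'$. Since $\rho=0$, Lemma 1 gives bases in the following degrees.

| $\operatorname{End}^*X$ | $\operatorname{End}^*Y$ | $\operatorname{Hom}^*(X,Y)$ | $\operatorname{Hom}^*(Y,X)$ |
|---|---|---|---|
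| $0,\ w+1$ | $0,\ w'+1$ | $w,\ w',\ w+w'+1$ | $1$ |

Apart from the two identities, all basis elements have positive degree.

Next, $X$ and $Y$ generate $\mathcal C$. Let $k_3$ be the simple representation at vertex $3$. Its projection to $\mathcal C$ is the cone of a map $P[j]\to k_3$, and has $G=\mathcal O_\infty$ up to shift. So does the cone of the map $X\to Y[w]$ that vanishes at $\infty$. Since $G_0=0$ for both, the two cones agree up to shift by Lemma 1. Thus $X,Y,P$ generate $k_3$. As $\mathcal O(n)$ and $\mathcal O(n+1)$ generate the Kronecker category, $X,Y,P$ generate $\mathcal D$. Projecting to $\mathcal C$ proves the claim.

Every object of $\mathcal C$ is therefore an iterated extension of shifts of $X$ and $Y$. We sort the factors, as is usual for simple-minded collections (cf. [KY]). Suppose a factor $A[i]$ is immediately followed by a quotient factor $A'[j]$, where $A,A'\in\{X,Y\}$ and $i<j$. By the table, the connecting map $A'[j]\to A[i+1]$ is zero or invertible. So the two factors can be swapped or cancelled. After finitely many steps the shifts are nonincreasing.

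Let $\mathcal P(j)$ be the extension closure of $X[j]$ and $Y[j]$ for $j\in\mathbb Z$, and let $\mathcal P(\phi)=0$ for other $\phi$. The table gives $\operatorname{Hom}(\mathcal P(j),\mathcal P(i))=0$ for $j>i$, and sorting gives Harder–Narasimhan filtrations. The classes of $X$ and $Y$ generate $K_0(\mathcal C)=\mathbb Z^2$, so they form a basis. Setting $Z(X)=Z(Y)=1$ defines a stability condition. It has the support property, because $|Z|$ equals the $\ell^1$-norm on semistable classes.

### Indecomposability

We use the fact that every semiorthogonal component of $\mathcal D$ is admissible, because $\mathcal D$ is proper and has a full exceptional collection [BK]. A rank count alone cannot prove indecomposability, since other dg quivers with three vertices carry phantoms [LS].

**Lemma 6.** *If $F$ vanishes on an admissible subcategory $\mathcal B\subset\mathcal C$, then $\mathcal B=0$.*

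*Proof.* Let $N$ have pair $(\mathcal O_0,0)$. By Lemma 1, $\operatorname{Hom}^*(Y,N)=G_0(Y)^\vee$ naturally in $Y\in\mathcal C$, up to a fixed shift. Let $X\in\mathcal B$ be the image of $N$ under the right adjoint of the inclusion. Composition with $X\to N$ identifies $\operatorname{End}^*X$ with $G_0(X)^\vee$. In particular, $\operatorname{End}^*X$ acts faithfully on $G_0(X)$.

By Lemma 1, it follows that $\operatorname{coker}\rho=0$, and that no nonzero element of $\operatorname{End}^*(G)$ acts as zero on both fibres. This rules out nonzero $\operatorname{Ext}^1(V,V)$ and torsion away from $0$ and $\infty$. It also rules out torsion summands of length greater than one, on which we could multiply by a local coordinate. So $\delta=0$, and (2) reads

$$\dim\operatorname{End}^*X=2(t-s)^2 .$$

But $FX=0$ gives $t=s$, so $X=0$. Hence $G_0$ vanishes on $\mathcal B$, and so does $G_\infty$, because $B$ is invertible there. Since $|a_1|\ne|b_1|$, there is no torsion at other points. Thus $\mathcal B=0$. ∎

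Suppose that $\mathcal C$ has a nontrivial semiorthogonal decomposition. The Euler form is unimodular on each component, and $\chi(x,x)$ is always even by Lemma 2. So no component has $K_0$ of rank one. Since $K_0(\mathcal C)=\mathbb Z^2$, some component $\mathcal A\ne0$ has $K_0(\mathcal A)=0$. Its orthogonals $\mathcal A^\perp$ and ${}^\perp\mathcal A$ in $\mathcal C$ then each have Grothendieck group $K_0(\mathcal C)$.

Let $A\in\mathcal A$ be the image of $E$ under the right adjoint of the inclusion. By (1),

$$\operatorname{Hom}^*(Y,A)=(FY)^\vee\qquad(Y\in\mathcal A).$$

So $A\neq0$ by Lemma 6, and taking $Y=A$ shows that $A$ is an arc. It is not a shift of $E$, for then $F$ would vanish on ${}^\perp\mathcal A\ne0$, contrary to Lemma 6.

Apply Proposition 3, and replace $\mathcal A$ by $\Phi^n\mathcal A$. Since $[A]=0$, the object $G(A)$ is not a shift of $\mathcal O_0$. So $G(A)=V$ has no torsion. Let it have rank $r>0$ and degree $d$.

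Take $Y\in\mathcal A^\perp$ and write $G(Y)=V'\oplus H'$, with invariants $r',\ell',s'$ as before and $d'=\deg V'$. By Lemma 1, the map $\rho$ for the objects $A,Y$ is bijective. It kills $\operatorname{Ext}^1(V,V')$, so this group is zero. Comparing the dimensions of its source and target gives

$$rr'+rd'-r'd+r\ell'=r(r'+2s').$$

Thus $(r',\,d'+\ell'-2s')$ is an integer multiple of the primitive vector in the direction $(r,d)$. Modulo $2$, this pair is the class of $G(Y)$, recorded by rank and degree. So the classes of all such $G(Y)$ lie on one line in $(\mathbb Z/2)^2$.

But the objects of $\mathcal A^\perp$ generate $K_0(\mathcal C)$, and by Lemma 1 the classes $G(Y)$ for $Y\in\mathcal C$ fill $(\mathbb Z/2)^2$. This contradiction shows that $\mathcal C$ is indecomposable.

Finally, an exceptional object generates a copy of $D^b(k)$, which is indecomposable and has a stability condition. Both decompositions in Theorem B are therefore maximal and polarizable. ∎
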